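\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Case}[1]{\smallskip\noindent{\sc Case #1.}\ }

\begin{document}

\begin{center}
{\bf\large A SHORTER PROOF OF THE KUTNAR--\v SPARL THEOREM\\ ON VERTEX-TRANSITIVE GRAPHS OF ORDER $6p$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kutnar and \v Sparl proved that connected vertex-transitive graphs of order $6p$, with $p$ prime,
have Hamilton paths, and that those which are not genuinely imprimitive have Hamilton cycles, the
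truncated Petersen graph excepted. We give a shorter proof, in which two combinatorial lemmas
replace most of the case analysis and no computer search is needed.
\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} vertex-transitive graph, Hamilton path, Hamilton cycle, semiregular
automorphism, voltage.
\end{quotation}

\section{Introductory remarks}

Lov\'asz's question \cite{L70}, whether a connected vertex-transitive graph must have a Hamilton
path, has often been approached by restricting the order of the graph. With $p$ denoting a prime,
as it will throughout, the answer is known to be positive for the orders $2p$, $3p$, $4p$, $5p$ and
$2p^2$ \cite{A79,M88,KM08,MP82,M87}, and for products of two primes \cite{DKM}.

Call a graph {\em genuinely imprimitive} if some vertex-transitive group of its automorphisms has a
nontrivial intransitive normal subgroup. Our purpose is to reprove the following result.

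\begin{theorem}[Kutnar and \v Sparl \cite{KS}]\label{the:main}
Let $X$ be a connected vertex-transitive graph of order $6p$. Then $X$ has a Hamilton path. If $X$ is
neither genuinely imprimitive nor the truncation of the Petersen graph, then $X$ has a Hamilton
cycle.
\end{theorem}

The proof in \cite{KS} treats six block sizes separately for the genuinely imprimitive graphs. For
the remaining graphs it takes fourteen entries from two classifications of group actions and, in most
of them, finds the relevant orbital graphs with {\sc Magma}; the output fills nine tables. Du and
Zhou \cite{DZ} later obtained Hamilton cycles in the genuinely imprimitive graphs as well, by an
argument that invokes Theorem~\ref{the:main} and further computations. The primitive case was
revisited in \cite{DTY}, again with the help of {\sc Magma}.

Our main tool is Lemma~\ref{lem:three}. It concerns a graph on which a group of order $3p$ acts
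semiregularly, and it serves both halves of the theorem. For a cyclic group it gives a Hamilton path,
which settles blocks of sizes $3$ and $6$ together. For a nonabelian group it gives a Hamilton cycle,
which settles most of the exceptional actions of simple groups without any knowledge of their orbital
graphs. A second tool, Lemma~\ref{lem:indep}, allows blocks of sizes $p$, $2p$ and $3p$ to be treated
together. The infinite families of actions yield only graphs covered by Hilbig's extension of Jackson's
theorem. Four cases are left, and we do them by hand. Like \cite{KS}, we rely on a list of primitive
groups that depends on the classification of finite simple groups, on the theorems for smaller orders,
and on the known Hamilton cycle in the Biggs--Smith graph.

Several ideas are borrowed. Lifting cycles from a quotient is the method of \cite{A79,MP82}. The
passage to a cyclic group of order $3p$ for blocks of size $3$, and voltage equations for $K_{3,3}$ and
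the prism, occur in \cite{KS}. The Frattini argument is used for this problem in \cite{DZ}, and a
quotient like that of Lemma~\ref{lem:66} appears in \cite{DTY}. The analysis of stabilizers in
Lemma~\ref{lem:groups} is of a standard kind; compare \cite{YZ}. The proof of Lemma~\ref{lem:three}
uses P\'osa's rotation of a path and the idea behind the factor group lemma for Cayley graphs.

Section~\ref{sec:prelim} fixes notation and lists the graph-theoretic results we quote, and
Section~\ref{sec:two} contains the two lemmas. Genuinely imprimitive graphs are the subject of
Section~\ref{sec:gen}, and all other graphs of Section~\ref{sec:simple}. Section~\ref{sec:proof}
assembles the proof.

\section{Notation and preliminary results}\label{sec:prelim}

Graphs are finite and simple, and groups act on the right. We write $X\la U\ra$ for the subgraph of $X$
induced on $U$. The {\em prism} is the Cartesian product $K_3\,\square\,K_2$. An automorphism is
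{\em $(m,n)$-semiregular} if it has exactly $m$ orbits, all of length $n$.

\begin{proposition}[\cite{A79,M88,KM08,M87}]\label{pro:small}
A connected vertex-transitive graph of order $p$ or $2p$ has a Hamilton path. One of order $3p$, $12$
or $18$ has a Hamilton cycle.
\end{proposition}

\begin{proposition}[Hilbig \cite{H86}; see {\cite[Theorem~1.2]{CO}}]\label{pro:hilbig}
For $k\ge4$, a $2$-connected $k$-regular graph on at most $3k+3$ vertices has a Hamilton cycle.
\end{proposition}

\begin{proposition}[Chen and Quimpo \cite{CQ}]\label{pro:cq}
In a circulant of prime order and valency at least $4$, any two vertices are the ends of a Hamilton
path.
\end{proposition}

We also use the fact that, for a prime $q$, if all orbits of a group have length divisible by $q$, then
so do all orbits of its Sylow $q$-subgroups \cite[Theorem~3.4]{W64}. The first assertion of the next
lemma is well known; compare \cite{M81}.

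\begin{lemma}\label{lem:semi}
Let $q$ be a prime and let $R\le\Aut X$ be a $q$-group all of whose orbits have length $q$. Then $X$ has
an automorphism $\varphi$ of order $q$ with the same orbits as $R$. If $\rho\in\Aut X$ normalizes $R$
and has prime order not dividing $q-1$, then $\varphi$ can be chosen to commute with $\rho$.
\end{lemma}

\begin{proof}
Sort the orbits of $R$ into classes according to the kernel of the action of $R$ on them. If two orbits
are in different classes, the kernel on one is transitive on the other, so they are joined completely
or not at all. For each class $\mathcal K$ choose an element of $R$ acting nontrivially on its orbits,
and let $\varphi_{\mathcal K}$ agree with it there and fix all other vertices. This is an automorphism
of $X$, and the group $\la\varphi_{\mathcal K}\ra\cong\ZZ_q$ depends only on $\mathcal K$. Let $\varphi$
be the product of all the $\varphi_{\mathcal K}$.

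If $\rho$ fixes a class $\mathcal K$, it normalizes $\la\varphi_{\mathcal K}\ra$ and so, in view of its
order, centralizes it. Along each nontrivial cycle of $\rho$ on the classes we may choose
$\varphi_{\mathcal K\rho^j}=\rho^{-j}\varphi_{\mathcal K}\rho^j$. Then $\varphi$ commutes with $\rho$.
\end{proof}

Let $p\ge5$ and let $\rho$ be a $(6,p)$-semiregular automorphism of $X$. For orbits $S,T$ of $\rho$, let
$d(S,T)=d(T,S)$ be the number of neighbours in $T$ of a vertex of $S$, and put $d(S)=d(S,S)$. The
{\em quotient} $Q$ is the simple graph on the six orbits in which distinct $S,T$ are adjacent when
$d(S,T)\ge1$. The edge $ST$ is {\em multiple} if $d(S,T)\ge2$.

Choose an {\em origin} in each orbit. For distinct orbits $S,T$ with origins $s,t$, the multigraph
$X_\rho$ has an edge from $S$ to $T$ of {\em voltage} $r\in\ZZ_p$ whenever $s$ is adjacent to $t\rho^r$.
In the opposite direction this edge has voltage $-r$. The voltage of a cycle is the sum of the voltages
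of its edges, and does not depend on the origins. The origins can be chosen to give voltage $0$ to all
edges of a prescribed forest. Three elementary facts will be used freely.

\begin{itemize}
\item If $d(S)>0$, then every edge of $X\la S\ra$ lies on a Hamilton cycle of $X\la S\ra$.
\item A cycle of $X_\rho$ of nonzero voltage, traversed $p$ times, lifts to a cycle of $X$ that covers
all of its orbits. This includes cycles formed by two parallel edges. Parallel edges have different
voltages, so $X$ has a Hamilton cycle as soon as some Hamilton cycle of $Q$ has a multiple edge.
\item A connected graph whose vertices are covered by two disjoint cycles has a Hamilton path.
\end{itemize}

\section{Two lemmas on quotients}\label{sec:two}

In this section $p\ge5$, and $X$ is a connected vertex-transitive graph with a $(6,p)$-semiregular
automorphism $\rho$ and quotient $Q$.

\begin{lemma}\label{lem:indep}
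If $d(S)=0$ for every orbit $S$ and $Q$ has a Hamilton cycle, then $X$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose not. Then $X$ has valency at least $3$, every Hamilton cycle of $X_\rho$ has voltage $0$, and no
Hamilton cycle of $Q$ has a multiple edge. Delete the edges of a Hamilton cycle $C$ from $X_\rho$. What
remains is regular of positive valency, with no edge parallel to an edge of $C$. By K\"onig's theorem
its adjacency matrix dominates a permutation matrix, so it contains a perfect matching or two disjoint
triangles. Adding $C$ to the matching, or alternate edges of $C$ to the triangles, we find in $Q$ a cubic
graph on six vertices, that is, a prism or $K_{3,3}$. If $Q$ contains $K_{3,3}$ and an edge inside one
side, then by regularity it has an edge inside the other side, and hence contains a prism.

Thus $Q$ has a spanning subgraph $Y$ such that either $Y$ is a prism or $Y=Q=K_{3,3}$. In both cases the
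ends of every edge of $Q$ are joined by a Hamilton path of $Y$. In particular no edge is multiple. We
claim that, for suitable origins, all edges of $Y$ have voltage $0$.

Let $Y=K_{3,3}$ consist of a hexagon $0,1,\dots,5$ with edges of voltage $0$ and of chords from $i$ to
$i+3$ of voltage $r_i$. The Hamilton cycles $i,\,i+3,\,i+2,\,i+1,\,i+4,\,i+5$ give $r_{i+1}=-r_i$. The
Hamilton cycle $0,3,2,5,4,1$ then gives $3r_0=0$, so every $r_i$ is $0$.

Let $Y$ be a prism, and let $s_1,s_2,s_3$ be the voltages of its coherently oriented quadrangles. Its
Hamilton cycles have voltages $s_1+s_2$, $s_1+s_3$ and $s_2+s_3$, so every $s_i$ is $0$. Give voltage $0$
to the three edges between the triangles. Corresponding edges of the triangles then have equal voltages.
If the triangles had nonzero voltage, $X$ would contain the hamiltonian graph $C_{3p}\,\square\,K_2$. So
all cycles of $Y$ have voltage $0$, and the claim follows.

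Every edge of $Q$ completes a Hamilton path of $Y$ to a Hamilton cycle, and so has voltage $0$ too. Hence
no edge of $X$ leaves the set of six origins, although $X$ is connected.
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $\sigma\in\Aut X$ has order $3$, normalizes $\la\rho\ra$ and fixes no orbit of $\rho$. Then
$X$ has a Hamilton path. If $\sigma$ does not commute with $\rho$, then $X$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Write the orbits as $U_i=U_0\sigma^i$ and $T_i=T_0\sigma^i$, $i\in\ZZ_3$, and let $U$ and $T$ be the
respective unions. The group $F=\la\rho,\sigma\ra$ is regular on $U$ and on $T$. Put
\[
l_U=d(U_0),\qquad l_T=d(T_0),\qquad m_U=d(U_0,U_1),\qquad m_T=d(T_0,T_1).
\]
Since $X$ is regular, $l_U+2m_U=l_T+2m_T$. We may assume that $m_U\ge m_T$, so that $l_T\ge l_U$, and
that $d(U_0,T_0)$ is the largest of the numbers $d(U_0,T_j)$. It is positive because $X$ is connected.

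Call a Hamilton path $L$ of $X\la U_0\cup T_0\ra$ {\em good} if it starts at some $x\in U_0$ and its last
vertex has a neighbour in $U_1\cup U_2$. This neighbour is $x\tau$ with
$\tau\in F\setminus\la\rho\ra$, and $L,L\tau,L\tau^2$ join up to a Hamilton path of $X$. If $F$ is
nonabelian, then $\tau^3=1$ and the path closes to a cycle. So a good path proves the lemma.

\Case{1} $l_T=0$. Then $l_U=0$ and $m_U=m_T$. If $m_U>0$, then $Q$ contains a prism. If $m_U=0$, then by
connectedness $T_0$ is adjacent to $U_1$ or $U_2$, and $Q$ contains a hexagon. Lemma~\ref{lem:indep}
applies.

\Case{2} $l_T>0$ and $m_U=0$. Now $m_T=0$ and $l_U>0$, and again $T_0$ is adjacent to $U_1$ or $U_2$. A
Hamilton path of $X\la U_0\ra$ followed by one of $X\la T_0\ra$ is good.

\Case{3} $l_T>0$, $m_U>0$, and either $d(U_0,T_0)\ge2$ or $l_U>0$. It suffices to find a Hamilton path of
$X\la U_0\cup T_0\ra$ with both ends in $U_0$. If $d(U_0,T_0)\ge2$, take a cycle
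$u_0t_0u_1t_1\cdots u_{p-1}t_{p-1}$ alternating between $U_0$ and $T_0$, and a neighbour $t_a$ of $t_0$.
The required path is
\[
u_1t_1\cdots u_at_a\;t_0u_0\;t_{p-1}u_{p-1}\cdots t_{a+1}u_{a+1}.
\]
If $l_U>0$, take a cycle $u_0u_1\cdots u_{p-1}$ in $U_0$ and a perfect matching $u_jt_j$ between $U_0$ and
$T_0$. Some $t_a$ is joined to $t_0$ by a Hamilton path of $X\la T_0\ra$, and we take
\[
u_1\cdots u_a\;t_a\cdots t_0\;u_0\;u_{p-1}\cdots u_{a+1}.
\]
In both paths the last portion is empty when $a=p-1$.

\Case{4} $l_T>0$, $m_U>0$, $l_U=0$, and all $d(U_i,T_j)\le1$. Here $l_T=2(m_U-m_T)$. If $m_T>0$, then
$m_U\ge2$ and $Q$ contains a prism with a multiple edge, so $X$ has a Hamilton cycle. Assume that
$m_T=0$. Below, $[T_i]$ stands for a Hamilton path of $X\la T_i\ra$.

If $m_U\ge2$, then $U$ is covered by a cycle $u_0u_1\cdots u_{3p-1}$ with $u_j\in U_j$ (subscripts of
orbits modulo $3$). Since $l_T\ge4$, Proposition~\ref{pro:cq} provides the Hamilton cycle
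\[
u_0\,[T_0]\,u_3u_4\,[T_1]\,u_1u_2\,[T_2]\,u_5u_6\cdots u_{3p-1}.
\]

Finally let $m_U=1$, so that $l_T=2$. No triangle of $X$ has two vertices in $T$. If $X$ had triangles,
the vertices of $U$ would therefore lie on more of them than those of $T$, contrary to
vertex-transitivity. So the triangle $U_0U_1U_2$ has nonzero voltage, and $X\la U\ra$ is a cycle
$u_0u_1\cdots u_{3p-1}$ with $u_j\in U_j$. Having odd order, $F$ acts on it as the group of all rotations.
Thus $F$ is cyclic and only a Hamilton path is required. Let $t_j\in T_j$ be adjacent to $u_j$. For some
$a$ with $0<a<p$, every $t_j$ is adjacent to $t_{j+3a}$. Hence
\[
u_0\,[T_0]\,u_{3a}u_{3a-1}\cdots u_1\,[T_1]\,u_{3a+1}u_{3a+2}\cdots u_{3p-1}
\]
is a cycle, and together with the cycle $X\la T_2\ra$ it covers $X$.
\end{proof}

\section{Genuinely imprimitive graphs}\label{sec:gen}

In this section $X$ is a connected graph of order $6p$, $p\ge5$, the group $G\le\Aut X$ is transitive,
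and $N\ne1$ is an intransitive normal subgroup of $G$. We call the orbits of $N$ {\em blocks} and denote
their common size by $b$. The edges between two adjacent blocks form a regular bipartite graph.

\begin{lemma}\label{lem:b2}
If $b=2$, then $X$ has a Hamilton path.
\end{lemma}

\begin{proof}
The graph of blocks has a Hamilton cycle by Proposition~\ref{pro:small}. Choosing a perfect matching
between every two consecutive blocks, we cover $X$ by at most two disjoint cycles.
\end{proof}

\begin{lemma}\label{lem:b3}
If $b=3$ or $b=6$, then $X$ has a Hamilton path.
\end{lemma}

\begin{proof}
A Sylow $3$-subgroup $R$ of $N$ has $2p$ orbits of length $3$. By the Frattini argument, $N_G(R)$ is
transitive on the blocks, whose number is divisible by $p$. The orbits of a Sylow $p$-subgroup $P$ of
$N_G(R)$ on the blocks therefore have length divisible by $p$. It follows that $P$ has two orbits of
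length $p$ on the set of $R$-orbits. Since $P$ is not the union of two proper subgroups, some $\rho\in P$
acts nontrivially on both. Now $\rho^p$ is a $p$-element fixing every $R$-orbit, so $\rho^p=1$ and $\rho$
is $(6,p)$-semiregular.

Lemma~\ref{lem:semi} gives an automorphism $\sigma$ of order $3$ which has no fixed vertex and commutes
with $\rho$. As $3\nmid p$, it fixes no orbit of $\rho$, and Lemma~\ref{lem:three} applies.
\end{proof}

\begin{lemma}\label{lem:bp}
If $p$ divides $b$, then $X$ has a Hamilton path.
\end{lemma}

\begin{proof}
As $b\le3p<p^2$, a Sylow $p$-subgroup of $N$ has all orbits of length $p$. By Lemma~\ref{lem:semi} they are
the orbits of a $(6,p)$-semiregular automorphism $\rho$.

Suppose that $d(S)>0$ for some orbit $S$, so that $X\la S\ra$ is connected. The components of the
subgraphs induced on the blocks form a $G$-invariant partition, and they are either the blocks themselves
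or the orbits of $\rho$. The graph of these parts is connected and vertex-transitive of order $2$, $3$ or
$6$, so it has a Hamilton path. Every vertex of a part has a neighbour in the next part. By
Proposition~\ref{pro:small} and vertex-transitivity, each part has a Hamilton path starting at any
prescribed vertex. We can thus traverse the parts one after another.

Suppose now that all $d(S)=0$. By Lemma~\ref{lem:indep} it is enough to find a Hamilton cycle in $Q$. If
$b=p$, then $Q$ is vertex-transitive and has one.

If $b=2p$, the orbits form three pairs, and any two pairs are joined in $Q$ by a perfect matching or by
$K_{2,2}$. These edges contain a hexagon unless they form just two disjoint triangles. In that event
connectedness gives an edge inside one pair, hence inside each pair, and $Q$ is a prism.

If $b=3p$, the orbits form two triples, and $Q$ has a perfect matching between them. By regularity the
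triples are both triangles or both independent. In the first case $Q$ contains a prism. In the second,
$Q$ has no vertex of valency $1$, because $X_\rho$ is connected and regular. So $Q$ is $K_{3,3}$ with a
matching removed, and contains a hexagon.
\end{proof}

\section{Quasiprimitive and primitive graphs}\label{sec:simple}

In this section $X$ is a connected vertex-transitive graph of order $6p$, $p\ge5$, which is not genuinely
imprimitive. By Proposition~\ref{pro:hilbig} we may assume that its valency $k$ satisfies $k<2p-1$. Let $G$
be a minimal transitive subgroup of $\Aut X$ and let $H$ be the stabilizer of a vertex $v$. All nontrivial
normal subgroups of $G$ are transitive, so $G$ is a nonabelian simple group.

The following list is taken from \cite{LS,GP}. The groups are also tabulated in \cite{DTY} for $m=6p$ and
in \cite{YZ} for $m<6p$.

\begin{proposition}\label{pro:list}
Let $M$ be a maximal subgroup of index $m\in\{p,2p,3p,6p\}$, $p\ge5$, in a nonabelian simple group $G$. Then
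one of the following holds.
\begin{itemize}
\item[\rm(i)] $m=6p$, and the action on the cosets of $M$ is $2$-transitive, or is that of $A_{12}$,
$M_{11}$ or $M_{12}$ on the pairs from a $12$-set, of $A_{13}$ on pairs, of $\PSL(2,13)$ with
$M\cong D_{14}$, or of $\PSL(2,17)$ with $M\cong S_4$.
\item[\rm(ii)] $m<6p$, and $(G,M,m)$ is one of
\[
\begin{array}{c}
(A_m,A_{m-1},m),\quad (A_5,S_3,10),\quad (A_6,S_4,15),\quad (A_7,\PSL(3,2),15),\quad (A_7,S_5,21),\\[2pt]
(\PSL(2,11),A_5,11),\quad (\PSL(2,19),A_5,57),\\[2pt]
(M_{11},M_{10},11),\quad (M_{22},\PSL(3,4),22),\quad (M_{23},M_{22},23).
\end{array}
\]
\item[\rm(iii)] $m<6p$, $G=\PSL(n,q)$, and $M$ is the stabilizer of a point or a hyperplane.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:groups}
One of the following holds.
\begin{itemize}
\item[\rm(a)] $G$ has a nonabelian subgroup of order $3p$ acting semiregularly.
\item[\rm(b)] The vertices are the pairs from $\ZZ_{11}\cup\{\infty\}$, and $G$ contains the maps
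$x\mapsto x+1$ and $x\mapsto4x$.
\item[\rm(c)] $G=A_7$, and $H=\PSL(2,5)$ has orbits of lengths $6$ and $1$ on the seven letters.
\item[\rm(d)] $G=\PSL(2,17)$ and $H\cong S_4$.
\item[\rm(e)] $G=A_5$ and $|H|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G\cong A_5$ we have (e). If $G\cong A_6$, then $|H|=12$, and $H$ is the stabilizer of two points in one
of the two actions of degree $6$. The $2$-transitive subgroup $\PSL(2,5)$ is then transitive on $X$,
contrary to minimality. So assume that $G$ does not embed in $S_6$. Let $M\ge H$ be a maximal subgroup, and
put $m=|G:M|$ and $b=|M:H|$. Then $m\nmid6$, so $p\mid m$ and Proposition~\ref{pro:list} applies.

In case (i), $G$ is not $2$-transitive, since $X$ is not complete. The three groups of degree $66$ contain
the Frobenius group of order $55$, giving (b). In $A_{13}$ and $\PSL(2,13)$ the Frobenius group of order
$39$ is semiregular, giving (a). The last group gives (d).

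In case (ii), $M$ has a subgroup of index $b=6p/m\in\{2,3,6\}$. This happens only for $G=A_7$ with
$m\in\{7,21\}$ and $H\cong A_5$, and for $G=\PSL(2,11)$ with $H\cong D_{10}$. In $A_7$, either (c) holds or
$H$ fixes two letters; in the latter event the Frobenius group of order $21$ is semiregular. In
$\PSL(2,11)$, the group $H$ is the normalizer of a Sylow $5$-subgroup. So it is the stabilizer of a pair of
points of the projective line, and (b) holds.

In case (iii), we may assume by duality that $M$ fixes a point $\la e\ra$. Each projective point then
corresponds to a block of $b$ vertices. The stabilizer of the vector $e$ in $\SL(n,q)$ maps onto a normal
subgroup $K\cong\mathbb F_q^{\,n-1}\rtimes\SL(n-1,q)$ of $M$.

Suppose that $K\le H$. If $n\ge3$, then $\SL(n,q)$ is transitive on independent pairs of vectors, so $G$ is
transitive on pairs of vertices in distinct blocks, and $k\ge6p-6$. If $n=2$, then $K$ is transitive on the
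blocks not containing $v$, so $k\ge m-1$. Moreover $m\ne p$, for otherwise $q$ would be even and $b=6$ would
divide $|M:K|=q-1$. In both cases $k\ge2p-1$, contrary to assumption.

So the orbits of $K$ on the $b$ cosets of $H$ in $M$ have a common length $2$, $3$ or $6$. If $n=2$, then $K$
is a minimal normal subgroup of $M$, so it embeds in $S_6$ and $q\le9$. But $q=4,5,9$ give $A_5$ or $A_6$, and
$q=7,8$ give $m=8,9$. Hence $n\ge3$. Unless $(n,q)$ is $(3,2)$ or $(3,3)$, the group $K$ is perfect, so $b=6$
and $K$ induces $A_5$ or $A_6$ on the cosets. This forces $n=3$ and $q\in\{4,5,9\}$, and $q=5$ because $m=p$ is
prime.

Thus $G=\PSL(3,q)$ with $q\in\{2,3,5\}$ and $m=p$. The normalizer $F$ of a Singer cycle is a Frobenius group
of order $3p$. For $q=2$ and $q=5$ we have $|H|=4$ and $|H|=2000$, so $F$ is semiregular. For $q=3$, the group
$M\cong\AGL(2,3)$ does not embed in $S_6$, so $H$ contains its unique minimal normal subgroup $\ZZ_3^2$. As
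$|H|=72$, all elements of order $3$ in $H$ lie in this subgroup. They are transvections and fix four projective
points, whereas those of $F$ fix only one. So $F$ is again semiregular, and (a) holds.
\end{proof}

Case (a) is covered by Lemma~\ref{lem:three}. We take the other four in turn.

\begin{lemma}\label{lem:66}
In case {\rm(b)}, $X$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $\rho:x\mapsto x+1$ and $\sigma:x\mapsto4x$. The orbits of $\rho$ are $S=\{\{\infty,x\}\}$ and
$T_i=\{\{x,x+4^i\}\}$, $i\in\ZZ_5$. The map $\sigma$ permutes the $T_i$ cyclically and fixes
$v=\{\infty,0\}$. Since $\pm4^i$ runs through all nonzero residues, $d(S)$ is $0$ or $10$. The number
$d=d(S,T_i)$ is positive and independent of $i$.

Suppose that no two of the $T_i$ are adjacent. Then $d(T_i)=d(S)+4d\le10$, so $d(S)=0$ and $d\le2$. If $d=1$,
the $4$-valent circulant $X\la T_i\ra$ contains a quadrangle, but $v$ lies on none. If $d=2$, every edge of the
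$8$-valent graph $X\la T_i\ra$ lies on at least five triangles, but every edge at $v$ lies on at most one. Both
contradict vertex-transitivity.

So $Q$ is a wheel with hub $S$, or $K_6$. Each of its edges lies on a Hamilton cycle, and we may assume that
none is multiple. Take $v$ and its neighbours in the $T_i$ as origins. If the edge $T_0T_j$ has voltage $r$,
then $T_iT_{i+j}$ has voltage $4^ir$, and these five edges form a cycle of voltage $0$. Replacing $T_0T_j$ by
$T_0ST_j$ gives a Hamilton cycle of voltage $-r$. We may therefore assume that all voltages are $0$.

If $d(S)=10$, then $k=15$. This forces $Q=K_6$ and $d(T_i)=10$, so $X$ is the hamiltonian graph
$K_6\,\square\,K_{11}$. If $d(S)=0$, then $k=5$, and by connectedness $Q$ is a wheel and $d(T_i)=2$. But then
$v$ lies on five triangles and its neighbours on two, which is impossible.
\end{proof}

\begin{lemma}\label{lem:42}
In case {\rm(c)}, $X$ has a Hamilton cycle.
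\end{lemma}

\begin{proof}
Take $\ZZ_7$ as the set of letters. The vertices fall into blocks $W_x$, $x\in\ZZ_7$, of size $6$. The action of
$G_x\cong A_6$ on $W_x$ is the natural one twisted by an outer automorphism. Let $v\in W_0$. Then $H$ is
transitive on the other six blocks, and $H_x\cong D_{10}$ has orbits of lengths $1$ and $5$ on $W_x$ for
$x\ne0$. So the orbits of $H$ outside $W_0$ have lengths $6$ and $30$. Since $k<13$, the graph $X$ contains the
corresponding $G$-invariant graph of valency $6$, in which every vertex has one neighbour in each other block.
This graph has at most six components, and so is connected, as $A_7$ has no proper subgroup of index at most
$6$. We may assume that it is $X$.

Let $\rho:x\mapsto x+1$ and $\sigma:x\mapsto2x$. Each orbit of $\rho$ meets $W_0$ once, and $\sigma$ acts on
$W_0$ as a $3$-cycle. So $\sigma$ permutes three orbits $T_0,T_1,T_2$ cyclically and fixes a vertex in each of
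the other three, $S_1,S_2,S_3$. The neighbours of such a vertex form two $\sigma$-orbits of length $3$, each of
which lies in some $S_j$ or meets every $T_l$. As $d(S_i)$ is even and $X$ is connected, we get $d(S_i)=0$ and
$d(S_i,S_j)\in\{0,3\}$, and $S_1S_2S_3$ is not a triangle of $Q$.

If $Q$ has at most one edge among the $S_i$, then every $S_i$ is adjacent to every $T_l$, and for some $i$ these
edges are multiple. A Hamilton cycle of this $K_{3,3}$ has a multiple edge, and we are done.

Otherwise we may assume that $S_1$ is adjacent exactly to $S_2$ and $S_3$, and that
$d(S_2,T_l)=d(S_3,T_l)=1$. The vertices of $S_1$ lie on no triangle. Every $4$-valent circulant of order $7$
contains a triangle, so $d(T_l)\ne4$, and the $T_l$ are mutually adjacent. The Hamilton cycle
$S_1S_2T_0T_1T_2S_3$ of $Q$ has the multiple edge $S_1S_2$.
\end{proof}

\begin{lemma}\label{lem:102}
In case {\rm(d)}, $X$ has a Hamilton cycle.
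\end{lemma}

\begin{proof}
Here $G$ is the automorphism group of the Biggs--Smith graph. We use the following facts about this graph
\cite{B73}, \cite[Section~13.4]{BCN}. It is hamiltonian and distance-transitive, with intersection array
$\{3,2,2,2,1,1,1;1,1,1,1,1,1,3\}$. Its quotient by an automorphism $\rho$ of order $17$ is a tree without multiple
edges, in which $C_0$ is adjacent to $C_1,L_0,L_2$ and $C_1$ to $C_0,L_1,L_3$; moreover $d(L_j)=2$ and $d(C_j)=0$.

The graph $X$ contains the distance-$i$ graph for some $i$, and we may assume that $i\ge2$. Let $D_i$ be the
$6\times6$ matrix of the numbers $d(S,T)$ for that graph. The intersection array gives
\[
\begin{array}{lll}
D_2=D_1^2-3I, & D_3=D_1D_2-2D_1, & D_4=D_1D_3-2D_2,\\
D_5=(D_1-I)D_4-2D_3,\quad & D_6=(D_1-I)D_5-D_4,\quad & 3D_7=(D_1-I)D_6-D_5.
\end{array}
\]
So every $D_i$ has all the symmetries of the tree, and its row $L_0$ is as follows.
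\[
\begin{array}{l|ccccccc}
i&1&2&3&4&5&6&7\\\hline
d(L_0)&2&2&2&2&2&4&2\\
d(L_0,L_2)&0&1&4&8&4&0&0\\
d(L_0,L_1)=d(L_0,L_3)&0&0&1&4&4&6&2\\
d(L_0,C_0)&1&2&2&4&4&4&0\\
d(L_0,C_1)&0&1&2&2&6&4&2
\end{array}
\]
A Hamilton cycle of the quotient whose first edge is multiple is $C_0L_0L_2C_1L_1L_3$ for $i=2$, and
$L_0C_1L_2L_1C_0L_3$ for $i\ge3$.
\end{proof}

\begin{lemma}\label{lem:30}
In case {\rm(e)}, $X$ has a Hamilton cycle or is the truncation of the Petersen graph.
\end{lemma}

\begin{proof}
Regard $G$ as the rotation group of the icosahedron, and the vertices of $X$ as the $30$ poles of its half-turns
on the unit sphere. Let $\rho\in G$ be the rotation through $72^\circ$ about the vertical axis. Its orbits are
$A=\{a_j\},\dots,F=\{f_j\}$, $j\in\ZZ_5$. With $\beta=\frac12\arctan2$ and angles in degrees, their positions are
\[
\begin{array}{l|cccccc}
&a_j&b_j&c_j&d_j&e_j&f_j\\\hline
\text{latitude}&90-\beta&\beta&-\beta&\beta-90&0&0\\
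\text{longitude}-72j&-54&-162&162&54&180&0
\end{array}
\]
The antipodal map $\alpha$ exchanges $a_j$ with $d_{j+1}$, $b_j$ with $c_{j+3}$, and $e_j$ with $f_j$. The
spherical law of cosines gives the angles between a vertex and the other vertices of each orbit.
\[
\begin{array}{l|l@{\qquad}l|l}
AA,\ DD&36,36,60,60&AD&120,120,144,144,180\\
BB,\ CC&60,60,108,108&BC&72,72,120,120,180\\
EE,\ FF&72,72,144,144&EF&36,36,108,108,180\\
AB,\ CD&36,36,72,72,90&AE,\ AF,\ DE,\ DF&60,72,90,108,120\\
AC,\ BD&90,108,108,144,144&BE,\ BF,\ CE,\ CF&36,60,90,120,144
\end{array}
\]
Let $\Gamma_\theta$ be the graph of all pairs at angle $\theta$. For $\theta\ne180$ it has $60$ edges.

We first find the orbits of $G$ on pairs. The only nontrivial rotation preserving a non-antipodal pair is the
half-turn about its midpoint. The half-turn about a vertex at angle $\theta\le90$ from $v$ moves $v$ through
$2\theta$. Hence $\Gamma_{36}$, $\Gamma_{60}$, $\Gamma_{90}$ and $\Gamma_{108}$ are single orbits, as is
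$\Gamma_{180}$, while each of $\Gamma_{72}$, $\Gamma_{120}$ and $\Gamma_{144}$ splits into two orbits of size $30$.
These six orbits are $2$-factors. In each of them the two neighbours of $v$ are exchanged by $H$, so its cycles are
regular polygons on great circles.

A factor in $\Gamma_{72}$ consists of six pentagons. One of them is fixed by $\rho$, and is $E$ or $F$. So the two
factors are $\Pi$ and $\Pi^\alpha$, where $\Pi$ consists of the pentagon $E$ and the pentagons $f_ja_jb_jc_jd_j$.
The diagonals of the pentagons of $\Pi$ form a factor $\Sigma$, and $\Gamma_{144}=\Sigma\cup\Sigma^\alpha$. The ten
triangles of a factor in $\Gamma_{120}$ project onto two disjoint triangles of the quotient. By the table, one
factor $\Delta$ projects onto $ADE$ and $BCF$, and the other is $\Delta^\alpha$, projecting onto $ADF$ and $BCE$.

An outer automorphism of $G$ is induced by a permutation of the vertices. It exchanges the two classes of elements
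of order $5$, and hence $\Gamma_{72}$ and $\Gamma_{144}$. It preserves $\Gamma_{180}$, and so commutes with $\alpha$.
Together with $\alpha$ it generates a group which is transitive on $\{\Pi,\Pi^\alpha,\Sigma,\Sigma^\alpha\}$ and on
$\{\Delta,\Delta^\alpha\}$.

Now $\alpha\notin\Aut X$, for otherwise $\la\alpha\ra$ would be an intransitive normal subgroup of
$G\times\la\alpha\ra$. So, up to isomorphism, either $X$ contains $\Pi$ but not $\Pi^\alpha$, or $X$ contains $\Delta$
but not $\Delta^\alpha$. For each union below we give a Hamilton cycle of the quotient whose first edge is multiple.
\[
\begin{array}{l|l@{\qquad}l|l}
\Pi\cup\Gamma_{36}&ABECDF&\Delta\cup\Gamma_{36}&ABFCDE\\
\Pi\cup\Gamma_{60},\ \Pi\cup\Gamma_{90},\ \Pi\cup\Delta^\alpha&FABECD&
\Delta\cup\Gamma_{60},\ \Delta\cup\Gamma_{90}&EADFBC\\
\Pi\cup\Gamma_{108}&EFABCD&\Delta\cup\Gamma_{108}&ACFBDE\\
\Pi\cup\Delta&BCFDEA&&
\end{array}
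\]

Suppose that $X$ contains $\Pi$ but not $\Pi^\alpha$. Since $\Pi\cup\Sigma$ is disconnected, only the unions
$\Pi\cup\Sigma^\alpha$ and $\Pi\cup\Gamma_{180}$ remain. The first contains the path $f_0a_0b_0e_3c_1d_1f_1$, so the
hexagon $FABECD$ has nonzero voltage. The second has the Hamilton cycle
\[
f_0d_0c_0\,b_2c_2\,b_4a_4f_4d_4c_4\,b_1c_1d_1\,a_0b_0\,c_3b_3a_3f_3d_3\,a_2f_2d_2\,a_1f_1\,e_1e_2e_3e_4e_0 .
\]

Suppose that $X$ contains $\Delta$ but not $\Delta^\alpha$. If it also contains one of the four pentagon factors,
then it contains a copy of $\Pi\cup\Delta$ or $\Pi\cup\Delta^\alpha$. So only $X=\Delta\cup\Gamma_{180}$ remains. The
antipodal image of a triangle of $\Delta$ belongs to $\Delta^\alpha$, and so meets three different triangles of
$\Delta$. Contracting the triangles of $X$ therefore gives a simple cubic graph of order $10$ on which $A_5$ is
transitive. This action has subdegrees $1$, $3$ and $6$, so the contracted graph is the Petersen graph.
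\end{proof}

Lemmas~\ref{lem:three} and \ref{lem:groups}--\ref{lem:30} give the result of this section.

\begin{proposition}\label{pro:cycle}
Let $X$ be a connected vertex-transitive graph of order $6p$, $p\ge5$, which is not genuinely imprimitive. Then $X$
has a Hamilton cycle or is the truncation of the Petersen graph.
\end{proposition}

\section{The proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
For $p\le3$, Proposition~\ref{pro:small} gives a Hamilton cycle. Let $p\ge5$. If $X$ is genuinely imprimitive, one of
Lemmas~\ref{lem:b2}, \ref{lem:b3} and \ref{lem:bp} gives a Hamilton path. Otherwise, by Proposition~\ref{pro:cycle},
$X$ has a Hamilton cycle or is the truncation of the Petersen graph. The latter is covered by two disjoint $15$-cycles,
coming from two disjoint pentagons of the Petersen graph, and so has a Hamilton path.
\end{proof}

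\end{document}
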